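# A short proof of Maddux's subcompletion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maddux proved that many finite relation algebras, including all finite Monk algebras with six or more colours, embed in non-representable completions of locally finite, atomic, representable relation algebras. We give a short proof of the full theorem. The atoms of the large algebra are eventually constant words, and three words form a triangle when they do so letter by letter. Limits of words give the embedding, prefixes give the finite subalgebras, and constant prefixes give their representations. The same proof lowers six colours to four, which is optimal.

## 1. Introduction

### 1.1. Conventions

A *frame* is a nonempty set $S$ with a ternary relation invariant under permutations. The triples in this relation, written $uvw$, are called *triangles*.

The *complex algebra* $\mathrm{Cm}\,S$ is the Boolean algebra of subsets of $S\cup\{1'\}$, with trivial converse and the completely additive product for which $1'$ is the identity and
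$$u;v=\{w\in S: uvw\text{ is a triangle}\}\cup\{1':u=v\}\qquad(u,v\in S).$$
We identify points with singletons and put $0'=S$. Associativity is not assumed. The *term algebra* $\mathrm{Tm}\,S$ is the subalgebra generated by the singletons. It is atomic, symmetric and integral (that is, $1'$ is an atom), and it is countable if $S$ is. It has the same atom structure as $\mathrm{Cm}\,S$ and is dense in it, so $\mathrm{Cm}\,S$ is its completion.

Throughout, $\mathbf A=\mathrm{Cm}\,D$ is a finite symmetric integral relation algebra. Here $D$ is its set of diversity atoms, and $xyz$ is a triangle when $z\le x;y$. A *1-cycle* is a triangle $xxx$.

A *network* over such an algebra is a complete graph whose edges carry diversity atoms $N(p,q)$, such that the labels on any three distinct nodes form a triangle. We put $N(p,p)=1'$. A *request* consists of nodes $p,q$ and diversity atoms $x,y$ with $N(p,q)\le x;y$. We allow $p=q$, which forces $x=y$. The algebra has the *1-point extension property* if every request in a finite network can be met by extending the network with one new node $r$ such that $N(p,r)=x$ and $N(r,q)=y$.

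### 1.2. The theorems

Let $\mathbf E$ be a subalgebra of $\mathbf A$. Call its diversity atoms *blocks*, and write $\bar x$ for the block above $x\in D$. Following Maddux [9], $\mathbf A$ is a *special extension* of $\mathbf E$ if the following hold.

- **(S1)** If $abc$ is a triangle of blocks, not all equal, then $xyz$ is a triangle for all atoms $x\le a$, $y\le b$, $z\le c$.
- **(S2)** If $aaa$ is a triangle of blocks, then for all atoms $x,z\le a$ there is an atom $y\le a$ such that $xyz$ is a triangle.

A *flexible trio* is a set of three blocks such that each member $a$ satisfies $a;a=1$, and every block $d$, inside or outside the trio, satisfies $d;a=0'$ for at least two members $a$.

Maddux's algebra $C_{\mathbf E}(\mathbf A)$ is the complex algebra of the following frame on $D\times\omega$. The triple $(x,i)(y,j)(z,k)$ is a triangle when $xyz$ is a triangle and, if $\bar x=\bar y=\bar z$, the maximum of $i,j,k$ is attained at least twice.

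**Theorem A** (Maddux [9, Theorems 1 and 2]). *Let $\mathbf A$ be a special extension of $\mathbf E$. Let $\mathbf C=C_{\mathbf E}(\mathbf A)$, and let $\mathbf B$ be the subalgebra generated by its atoms. Thus $\mathbf B$ is countable, atomic, symmetric and integral, with completion $\mathbf C$.*

1. *The map $x\mapsto\{x\}\times\omega$ induces an embedding of $\mathbf A$ in $\mathbf C$.*
2. *Every finitely generated subalgebra of $\mathbf B$ is finite. Every element of $\mathbf B$ differs by finitely many atoms from the image of an element of $\mathbf E$.*
3. *If $\mathbf E$ has a flexible trio, then every finitely generated subalgebra of $\mathbf B$ has the 1-point extension property, and $\mathbf B$ is representable.*
4. *If moreover $\mathbf A$ has no 1-cycles, then $\mathbf C$ is not representable and $\mathbf B$ is not completely representable.*

Part 3 is slightly stronger than in [9], where each finitely generated subalgebra is only placed inside one with the extension property.

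The algebra $\mathbf A$ is a finite *Monk algebra* if $D$ is partitioned into at least three nonempty *colours* and the triangles are exactly the triples that are not monochromatic. This restates the definition by splitting in [1, 9]. Every such partition gives a relation algebra, since any two products of diversity atoms meet, which yields associativity.

**Theorem B.** *Every finite Monk algebra with at least four colours embeds in the completion of a relation algebra $\mathbf B$ such that:*

- *$\mathbf B$ is countable, atomic, symmetric, integral and generated by its atoms;*
- *every finitely generated subalgebra of $\mathbf B$ is finite and has the 1-point extension property;*
- *$\mathbf B$ is representable but not completely representable;*
- *the completion of $\mathbf B$ is the complex algebra of its atom structure, and is not representable.*

*The number four cannot be replaced by three.*

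### 1.3. Previous work and what is new

Monk [10] showed that completions of relation algebras are relation algebras, and Hodkinson [6] showed that completion can destroy representability. Simpler examples come from graphs (Hirsch and Hodkinson [5]) and from the "blow up and blur" method of Andréka, Németi and Sayed Ahmed [3]. A streamlined form of that method [11, §4] treats Monk algebras with at least six colours and one atom of each colour. Maddux proved Theorem A and deduced Theorem B for six or more colours [9, Corollary 1]. Later work [2, 7] concerns algebras that do not embed in completions of representable algebras. I know of no other proof of Theorem A and no earlier improvement of the bound six.

Maddux's proof starts from explicit formulas for products of atoms in $\mathbf C$ and a lemma on such products. It shows by cases that certain finite partitions span subalgebras. A second case analysis then transfers the flexible trio to each of these subalgebras.

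The new idea here is to describe the atoms as words, with a letter-by-letter definition of triangles. This removes the product formulas and both case analyses. The embedding of $\mathbf A$ and the finite subalgebras come from the same pull-back lemma, and flexibility passes at once from a letter to a constant word. What remains is to check three conditions on a finite alphabet. For Monk algebras this check needs neither special extensions nor trios. The cases of four and five colours, and the optimality of four, appear to be new.

The remaining ingredients are known. Blurring atoms, and using pairs of colours as blurs, come from [3, 11]. Inverse systems of finite atom structures are used in [8]. Lemma 2 is the flexible-atom argument (see [4] and [9, Appendix A]), and the final Ramsey argument is standard [5]. We prove everything we need except Ramsey's theorem, Tarski's theorem that the representable relation algebras form a variety [12], and, for optimality only, Monk's theorem above. The separate results of [9] on cylindric algebras are not considered.

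## 2. Two standard lemmas

**Lemma 1.** *Let $f:S\to T$ be a surjection of frames that preserves triangles. Suppose that, for every $w\in S$, every triangle $\alpha\,\beta\,f(w)$ lifts to a triangle $uvw$ with $f(u)=\alpha$ and $f(v)=\beta$. Put $f(1')=1'$. Then $f^{-1}$ embeds $\mathrm{Cm}\,T$ in $\mathrm{Cm}\,S$.*

*Proof.* Since $f$ is onto, $f^{-1}$ is a Boolean embedding, and it preserves $1'$ and converse. For $\alpha,\beta\in T$ and $w\in S$, the hypotheses say that
$$w\in f^{-1}(\alpha);f^{-1}(\beta)\iff f(w)\in\alpha;\beta .$$
For $w=1'$, both sides say $\alpha=\beta$. By complete additivity, $f^{-1}$ preserves all products. ∎

In a frame, say that $w$ is *flexible for* $u$ if $uwt$ is a triangle for every $t$, that is, if $u;w\ge 0'$.

**Lemma 2.** *Let $T$ be a finite frame in which, for all $u,v$, some $w$ is flexible for $u$, $v$ and itself. Then every subalgebra $\mathbf G$ of $\mathrm{Cm}\,T$ has the 1-point extension property and is representable.*

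*Proof.* The diversity atoms of $\mathbf G$ form a frame, since $R\le P;Q$ holds exactly when $P\times Q\times R$ contains a triangle of $T$. Consider a request $p,q,P,Q$ in a finite network over $\mathbf G$. Pick $u\in P$ and $v\in Q$, take $w$ as in the hypothesis, and let $F$ be the atom of $\mathbf G$ containing $w$. Then $P;F$, $Q;F$ and $F;F$ all contain $0'$.

Add a node $r$. Label $pr$ by $P$, $rq$ by $Q$, and all other new edges by $F$. If $p\ne q$, the labels on $p,q,r$ form a triangle by the definition of a request. Every other new triple of distinct nodes has new edges labelled $(P,F)$, $(Q,F)$ or $(F,F)$, so its labels form a triangle too. This proves the extension property.

Starting from one node, build a chain of finite networks in which every request is eventually met. Let $N$ be their union, and put $\rho(g)=\{(p,q):N(p,q)\le g\}$. This map preserves the Boolean operations, identity and converse. It preserves products because $N$ is a network with all requests met. It is injective because the request $p,p,P,P$ makes each diversity atom $P$ occur. ∎

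## 3. Words

An *alphabet* for $\mathbf A=\mathrm{Cm}\,D$ is a finite frame $L\supseteq D$ that induces the given triangles on $D$, together with a relation ${\preceq}\subseteq D\times L$. Read $x\preceq X$ as "the letter $X$ is a blurred form of the atom $x$". We require that every letter $X$ has some $x\preceq X$, that for $X\in D$ the only such $x$ is $X$ itself, and that the following hold.

- **(Up)** If $xyz$ is a triangle of $D$ and $z\preceq Z$, there is a triangle $XYZ$ with $x\preceq X$ and $y\preceq Y$.
- **(Down)** If $XYZ$ is a triangle and $z\preceq Z$, there is a triangle $xyz$ with $x\preceq X$ and $y\preceq Y$.

For representability we use one more condition.

- **(Flex)** If $x\preceq X$ and $y\preceq Y$, some letter $W$ is flexible in $L$ for $x,X,y,Y$ and itself.

A *word* is an infinite sequence of letters of the form
$$X^kx^\omega=\underbrace{X\cdots X}_{k}\,x\,x\,x\cdots\qquad(x\preceq X,\ k\ge0).$$
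Its *limit* is $x$. Let $S$ be the countable frame of all words, in which **three words form a triangle if their letters form a triangle at every position**.

**Theorem 3.** *Let $L$ be an alphabet for $\mathbf A$, and put $\mathbf C=\mathrm{Cm}\,S$ and $\mathbf B=\mathrm{Tm}\,S$.*

1. *$\mathbf A$ embeds in $\mathbf C$.*
2. *Every finitely generated subalgebra of $\mathbf B$ is finite.*
3. *If (Flex) holds, these subalgebras have the 1-point extension property, and $\mathbf B$ is representable.*
4. *If moreover $\mathbf A$ has no 1-cycles, then $\mathbf C$ is not representable and $\mathbf B$ is not completely representable.*

*Proof.* **1. Limits.** The map $\lim:S\to D$ is onto and preserves triangles. Given a triangle $xyz$ and a word $Z^kz^\omega$, take $X,Y$ from (Up). Then
$$X^kx^\omega,\qquad Y^ky^\omega,\qquad Z^kz^\omega$$
form a triangle. By Lemma 1, $h=\lim^{-1}$ embeds $\mathbf A$ in $\mathbf C$.

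**2. Prefixes.** For $n\ge1$, let $S_n$ be the finite frame of length-$n$ prefixes of words, with triangles again defined position by position. The prefix map $S\to S_n$ is onto and preserves triangles.

If $\alpha\in S_n$ ends in $X$, the words extending $\alpha$ are exactly the sequences $\alpha X^kx^\omega$ with $x\preceq X$ and $k\ge 0$. Indeed, either $X\notin D$ and $\alpha=X^n$, or $X\in D$ and the only extension is $\alpha X^\omega$.

Now let $\alpha,\beta,\gamma$ form a triangle in $S_n$, with last letters $X,Y,Z$, and let $\gamma Z^kz^\omega$ extend $\gamma$. Take $x,y$ from (Down). Then
$$\alpha X^kx^\omega,\qquad \beta Y^ky^\omega,\qquad \gamma Z^kz^\omega$$
form a triangle. By Lemma 1, taking preimages maps $\mathrm{Cm}\,S_n$ isomorphically onto a finite subalgebra $\mathbf C_n$ of $\mathbf C$.

These subalgebras increase with $n$. Their union contains every singleton, because $X^kx^\omega$ is determined by its first $k+1$ letters. Hence the union contains $\mathbf B$, and each finitely generated subalgebra of $\mathbf B$ lies in some $\mathbf C_n$.

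**3. Constant prefixes.** Let $\alpha,\beta\in S_n$ be prefixes of $X^ix^\omega$ and $Y^jy^\omega$, and take $W$ from (Flex). Then $W^n\in S_n$ is flexible for $\alpha$, $\beta$ and itself. So Lemma 2 applies to every subalgebra of $\mathbf C_n$, and hence to every finitely generated subalgebra of $\mathbf B$. Since the representable relation algebras form a variety, $\mathbf B$ is representable.

**4. Ramsey's theorem.** By (Flex) there is a triangle $WWW$. As $\mathbf A$ has no 1-cycles, $W\notin D$. So for $x\preceq W$ the words $W^kx^\omega$ are distinct, and $S$ is infinite.

Suppose $\rho$ represents $\mathbf C$, and fix a point $p$ of its base. For each word $u$, the inequality $1'\le u;u$ gives a point $p_u$ with $(p,p_u)\in\rho(u)$. For $u\ne v$ we have
$$(p_u,p_v)\in\rho(u;v)\subseteq\rho(0')=\bigcup_{x\in D}\rho(h(x)).$$
Since $D$ is finite, Ramsey's theorem gives three points pairwise related by one $\rho(h(x))$. Then $(x;x)\cdot x\neq0$, so $xxx$ is a 1-cycle, a contradiction.

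Finally, suppose $\rho$ is a complete representation of $\mathbf B$, that is, one that turns all existing joins into unions. The images of the atoms partition $\rho(1)$, and $\rho(u)\circ\rho(v)=\bigcup_{w\in u;v}\rho(w)$. So $U\mapsto\bigcup_{u\in U}\rho(u)$ represents $\mathbf C$, which we have just excluded. ∎

## 4. Proof of Theorem A

Let $L$ consist of $D$ and one new letter for each block, including blocks that are single atoms. Put $x\preceq x$ and $x\preceq\bar x$, and let $\bar a=a$ for a block letter $a$. Declare $XYZ$ a triangle if

- $\bar X\bar Y\bar Z$ is a triangle of $\mathbf E$, and
- in case $\bar X=\bar Y=\bar Z$, either at least two entries are block letters or $XYZ$ is a triangle of $D$.

Every triangle of $D$ lies below a triangle of blocks. With (S1), this shows that $L$ induces the given triangles on $D$.

**(Up).** If $Z=z$, take $X=x$ and $Y=y$. If $Z=\bar z$, take $X=\bar x$ and $Y=\bar y$.

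**(Down).** If the three blocks are not all equal, any $x\preceq X$ and $y\preceq Y$ will do, by (S1). If $X,Y,Z\in D$, there is nothing to prove. Otherwise one of $X,Y$, say $Y$, is the letter of the common block. Choose any $x\preceq X$, and (S2) supplies $y$.

**(Flex), given a flexible trio.** Two subsets of the trio with at least two members each must meet. So some member $a$ satisfies $\bar x;a=\bar y;a=0'$. In particular $a\neq\bar x,\bar y$, so the letter $a$ is flexible for $x,X,y,Y$. It is flexible for itself because $a;a=1$.

The frame of words is Maddux's frame, under the bijection
$$(x,i)\longleftrightarrow\bar x^{\,i}x^\omega .$$
To see this, consider $(x,i),(y,j),(z,k)$. Both frames require $xyz$ to be a triangle, and neither requires more unless $\bar x=\bar y=\bar z$. In that case the words form a triangle exactly when no position carries just one block letter. This says that the maximum of $i,j,k$ is attained at least twice.

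Theorem 3 now gives all of Theorem A except the second sentence of part 2. For that, note that each atom of $\mathbf C_n$ is either a singleton or a set $\{(x,i):\bar x=a,\ i\ge n\}$, which is cofinite in $h(a)$. Every element of $\mathbf B$ is a finite union of such sets. ∎

## 5. Proof of Theorem B

### Four colours suffice

Let $L$ consist of $D$ and one new letter for each pair of distinct colours. Thus an atom has one colour and a pair has two. Put $x\preceq X$ if $X=x$ or $X$ is a pair containing the colour of $x$. Declare a triple a triangle unless two entries are atoms of the same colour and the third entry also has that colour. This induces the given triangles on $D$.

**(Up).** Take any pairs $X\succeq x$ and $Y\succeq y$.

**(Down).** If $X$ or $Y$ is a pair, choose $x\preceq X$ and $y\preceq Y$ so that one of them differs in colour from $z$. If both are atoms, then $XYz$ is a triangle, because $XYZ$ is one and $Z$ has the colour of $z$.

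**(Flex).** With at least four colours, there is a pair $W$ avoiding the colours of $x$ and $y$. In a non-triangle containing $W$, the other two entries are atoms with a colour in $W$. None of $x,X,y,Y,W$ is such an atom.

Monk algebras have no 1-cycles, so Theorem 3 shows that $\mathbf B=\mathrm{Tm}\,S$ has all the stated properties. ∎

### Three colours do not

**Proposition 4.** *Let $\mathbf A$ be a finite Monk algebra with three colours, containing $n_1,n_2,n_3$ atoms. If $n_1n_2\ge3$, then $\mathbf A$ does not embed in the completion of any representable relation algebra.*

*Proof.* Let $e$ be the join of the atoms of the third colour, so that $(e;e)\cdot e=0$. Choose three distinct pairs $(x_i,y_i)$, $i=1,2,3$, with $x_i$ an atom of the first colour and $y_i$ an atom of the second. Then
$$x_i;y_i=0',\qquad (x_i;x_j)\cdot(y_i;y_j)\le e\quad(i\ne j).$$

Suppose $\mathbf A\subseteq\mathbf C$, where $\mathbf C$ is the completion of an algebra $\mathbf B$ of binary relations. By [10], $\mathbf C$ is a relation algebra, so its product is completely additive. By density, $0'=x_i;y_i$ is therefore the join of the products $s;t$ with $s,t\in\mathbf B$, $s\le x_i$ and $t\le y_i$. So we can successively choose $s_i\le x_i$ and $t_i\le y_i$ in $\mathbf B$ with
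$$(s_1;t_1)\cdot(s_2;t_2)\cdot(s_3;t_3)\ne0 .$$
Take $(p,q)$ in this relation, and points $r_i$ with $(p,r_i)\in s_i$ and $(r_i,q)\in t_i$. For $i\ne j$, the element
$$b_{ij}=(\breve s_i;s_j)\cdot(t_i;\breve t_j)$$
of $\mathbf B$ contains $(r_i,r_j)$ and lies below $e$ in $\mathbf C$. Hence
$$0\ne(b_{12};b_{23})\cdot b_{13}\le(e;e)\cdot e=0,$$
a contradiction. ∎

The proposition applies to every finite three-colour Monk algebra except the two with colour sizes $(1,1,1)$ and $(2,1,1)$, about which we make no claim.
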